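\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\an{\mathrm{an}}
\def\geo{\mathrm{geo}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\weight}{wt}

\begin{document}

\title{K\"ahler seminorms and skeleta of Berkovich spaces}
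\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14G22; Secondary: 12J25}

\begin{abstract}
Let $X$ be a quasi-smooth Berkovich space over a non-archimedean field $k$. Temkin equipped the sheaves of differential pluriforms on $X$ with a K\"ahler seminorm. For pluricanonical forms he proved that its geometric variant, computed over the completed algebraic closure of $k$, is piecewise linear on skeleta, and he predicted the same for the K\"ahler seminorm itself. We prove this over every field $k$, for absolute and relative pluriforms of every degree. If $k$ is stable, the seminorm is given by finitely many analytic functions. In general real constants must be allowed, as we show by an example. We also determine the fields over which the two seminorms have the same maximality loci on semistable spaces, and we prove the piecewise linearity of the different and of the Musta\c{t}\u{a}-Nicaise weight function on skeleta of any dimension.
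\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean field $k$. This paper compares two structures carried by a quasi-smooth $k$-analytic space $X$ in the sense of Berkovich (\cite{Ber90, Ber93}). One is combinatorial: $X$ contains many polyhedra, called skeleta, which are made of generalized Gauss points. The other is metric: differential forms on $X$ have a canonical size at each point, given by the K\"ahler seminorm of Temkin \cite{Tem16}. The two were known to be compatible when $k$ is algebraically closed or of residue characteristic zero. We treat the remaining fields, such as $\Q_p$ and $\F_p(\!(\pi)\!)$, over which the seminorm is affected by the wild ramification of $k$.

Let $X$ be of pure dimension $n$. For $x\in X$, the K\"ahler seminorm $\|\cdot\|_x$ on $1$-forms is the largest seminorm such that
\[\|df\|_x\leq |f(x)|\]
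for all functions $f$. It induces seminorms on the sheaves of pluriforms $\Sym^m(\Omega^q_X)$, and there is a relative version for each morphism $X\to Z$. The \emph{geometric} K\"ahler seminorm $\|\cdot\|_x^\geo$ is obtained by first extending scalars to the completed algebraic closure of $k$. On the other hand, let $U\subset X$ be a compact analytic domain with a morphism $t:U\to \G_m^{n,\an}$. The Gauss norms form a subset $S_n\cong\R_{>0}^n$ of the torus, and by a theorem of Ducros \cite{Duc12} the \emph{skeleton}
\[\Sigma(U,t)=t^{-1}(S_n)\]
is a compact polyhedron. No model of $X$ enters this definition.

The use of differential forms to single out polyhedra in $X$ goes back to Kontsevich-Soibelman \cite{KS06}. Over a discretely valued field, Musta\c{t}\u{a}-Nicaise \cite{MN15} attached to a pluricanonical form a weight function, which is piecewise linear on the skeleton of a normal crossings model; see \cite{BN16} for curves. Temkin's construction works over any $k$. In \cite{Tem16} subsection 8.1 he proved that the geometric K\"ahler seminorm of a pluricanonical form is piecewise linear on every piecewise linear subspace of $X$, and remarked that ``it seems probable that the theorem holds for the K\"ahler seminorm too''. His proof covers a skeleton by residually unramified charts. These exist over an algebraically closed field, but not in general, and the K\"ahler seminorm changes under wildly ramified extensions of $k$. Our first result answers the question.

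\begin{thm}[Theorem \ref{thm main}]\label{thm 1.1}
Let $k$ be any non-archimedean field, $X\to Z$ a morphism of $k$-analytic spaces with $X$ quasi-smooth of pure dimension $n$, and $\Sigma=\Sigma(U,t)$ a skeleton in $X$. Let $\phi$ be a section of $\Sym^m(\Omega^q_{X/Z})$ which vanishes at no point of $\Sigma$.
\begin{enumerate}
\item The function $x\mapsto\log\|\phi\|_x$ is continuous and piecewise linear on $\Sigma$.
\item If $k$ is stable, for example discretely valued, then $U$ is a finite union of affinoid domains $V$ such that on $\Sigma\cap V$ we have
\[\|\phi\|=\frac{\max_i|f_i|}{\max_j|g_j|}\]
for finitely many $f_i,g_j\in\cO(V)$.
\end{enumerate}
\end{thm}

In (1) the slopes are rational and the constants are real. In (2) the function is piecewise the absolute value of a quotient of analytic functions, so it is integral and involves no new constants. This distinction matters. In \cite{Tem16} one fixes a divisible group $H$ with $|k^\times|\subset H\subset\R_{>0}$, in which all constants are taken. Theorem \ref{thm 1.1} confirms the prediction for every $k$ when $H=\R_{>0}$, and for every $H$ when $k$ is stable. It fails if both $k$ and $H$ are arbitrary.

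\begin{thm}[Theorem \ref{thm example}]
For every prime $p$ and every real number $\rho>0$, there are a non-archimedean field $k$ of characteristic $p$ with $|k^\times|=p^\Q$ and an element $s\in k$ with the following property. If $x_r$ is the point of the affine line, with coordinate $z$, at which $z^p-s$ induces the Gauss norm of radius $r$, then
\[\|dz\|_{x_r}=\max(r,\rho)^{1/p}.\]
\end{thm}

Here is the idea of the proof of Theorem \ref{thm 1.1}. We keep the given chart $t$, however wildly ramified it is. After algebraization, the function field $A$ of $X$ is a finite extension of $k(t)$, and each $r\in\R_{>0}^n$ defines a spectral norm on $A$. An orthogonal basis for this norm computes the K\"ahler seminorm at all points above $r$. Over $\ov k$, finitely many bases suffice for all $r$, by the generalized stability theorem \cite{Kuh10} and a compactness argument with Gauss valuations of higher rank. This way of using higher rank valuations is due to Ducros \cite{Duc12} and Temkin \cite{Tem16} section 9; see also \cite{HL16, DHLY24}. Over $k$ there may be no orthogonal basis at all. The main observation is that for each $\alpha<1$ one can still find $\alpha$-orthogonal bases \emph{whose number and degrees do not depend on $\alpha$}. Thus $\log\|\phi\|$ is a uniform limit of piecewise linear functions of bounded complexity, and such a limit is piecewise linear.

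We next compare the maximality loci $M_\phi$ and $M_\phi^\geo$ of the two seminorms of a pluricanonical form. If $X$ has a strictly semistable model, then $M^\geo_\phi$ is a union of faces of its skeleton by \cite{Tem16} Theorem 8.2.4. Temkin points out that this fails for $M_\phi$, at least when the residue field is imperfect. The exact condition is the following.

\begin{thm}[Theorem \ref{thm maximality}]
Let $k$ be non trivially valued, of residue characteristic $p>0$. Then $M_\phi=M_\phi^\geo$ holds for all nonzero pluricanonical forms on all compact spaces with a strictly semistable model if and only if the residue field of $k$ is perfect and $|k^\times|$ is $p$-divisible. Otherwise, already on an annulus, $M_\phi$ need not lie in any finite union of skeleta.
\end{thm}

The same bases also compute the norm of the trace map, which is a logarithmic different. For curves over an algebraically closed field, the different was studied by Cohen-Temkin-Trushin \cite{CTT16}.

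\begin{thm}[Theorem \ref{thm different}, Corollary \ref{cor weight}]
Let $k$ be non trivially valued, $Y$ a smooth $k$-variety, and $\Sigma$ a skeleton in $Y^\an$. The logarithmic different of a finite generically \'etale morphism $Y'\to Y$ of smooth varieties is piecewise linear on the inverse image of $\Sigma$. If $k$ is discretely valued, the weight function of a nonzero pluricanonical form agrees with a piecewise linear function at all divisorial points of $\Sigma$.
\end{thm}

No form of resolution of singularities is used. The paper is organized as follows. Section \ref{sec review} recalls K\"ahler seminorms and skeleta. Section \ref{sec bases} constructs the almost orthogonal bases. Section \ref{sec main} proves Theorem \ref{thm 1.1} and gives the example. Section \ref{sec max} compares the maximality loci. Section \ref{sec different} deals with differents and weight functions, and ends with a question.

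\medskip
\noindent\textbf{Notations}:
\begin{itemize}
\item $k$ is complete for a real valued non-archimedean absolute value, possibly trivial, and $\ov k$ is an algebraic closure. Varieties are integral.
\item For $0<\alpha\leq1$, a basis $(e_j)$ of a normed vector space is \emph{$\alpha$-orthogonal} if $\|\sum a_je_j\|\geq\alpha\max|a_j|\|e_j\|$ for all scalars $a_j$, and \emph{orthogonal} if this holds with $\alpha=1$. Over a complete field, a finite dimensional normed space has an $\alpha$-orthogonal basis for each $\alpha<1$, which can be chosen adapted to a given flag, cf. \cite{BGR84} 2.6.2.
\item $k$ is \emph{stable} if each finite extension has an orthogonal basis over $k$, or equivalently has no defect, cf. \cite{BGR84} 3.6.
\item For a ring $R$ with a submultiplicative norm, $\gr R=\bigoplus_\gamma R_{\leq\gamma}/R_{<\gamma}$, and $\wt a$ is the class of $a\neq0$ in degree $|a|$.
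\item For $t=(t_1,\dots,t_n)$, we put $\dlog t=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$.
\end{itemize}

\section{K\"ahler seminorms and skeleta}\label{sec review}

This section collects the definitions and reduces the study of a skeleton to a function field.

\subsection{K\"ahler seminorms}
Let $K|K_0$ be an extension of real valued fields. The K\"ahler seminorm on $\Omega_{K/K_0}$ is
\[\|\omega\|=\inf\Big\{\max_i|a_i||b_i|\ \Big|\ \omega=\sum_i a_i\,db_i\Big\}.\]
It is the largest $K$-seminorm with $\|df\|\leq|f|$ for all $f\in K$. In particular, if $D:K\to K$ is a $K_0$-derivation with $|Df|\leq c|f|$ for all $f$, then
\begin{equation}\label{eq derivation}
\|\omega\|\geq c^{-1}|\langle D,\omega\rangle|.
\end{equation}
We write $\wh\Omega_{K/K_0}$ for the separated completion. Tensor powers carry the tensor seminorm, and exterior and symmetric powers carry its quotient seminorms. We use two results of Temkin, cf. \cite{Tem16} sections 5 and 6.
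\begin{itemize}
\item If $X\to Z$ maps $x$ to $z$, the completed stalk of $\Omega_{X/Z}$ at $x$ is isometric to $\wh\Omega_{\cH(x)/\cH(z)}$. So the seminorm $\|\phi\|_x$ of a pluriform is computed in the corresponding power of this space.
\item If $K\supset k$ is a dense subfield of $\cH(x)$, then $\wh\Omega_{K/k}\to\wh\Omega_{\cH(x)/k}$ is an isometric isomorphism.
\end{itemize}
It is clear from the definition that $\|\phi\|^\geo_x\leq\|\phi\|_x$.

\subsection{Skeleta and piecewise linear functions}
For $r\in\R_{>0}^n$, let $\eta_r\in\G_m^{n,\an}$ be the point given by the Gauss norm
\[\Big|\sum_Ia_It^I\Big|_r=\max_I|a_I|r^I,\]
and let $S_n$ be the set of these points. Let $X$ be quasi-smooth of pure dimension $n$, and let $\Sigma=\Sigma(U,t)$ be as in the introduction. For $x\in\Sigma$ put $r(x)=(|t_1(x)|,\dots,|t_n(x)|)$. A point of $\Sigma$ lies in no closed analytic subspace of dimension $<n$. So if $U$ is connected, a pluriform vanishes either at every point of $\Sigma$ or at none.

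By \cite{Duc12} Theorem 5.1, $\Sigma$ has a natural piecewise linear structure. It is a finite union of compact cells, each of which is mapped by $\log r$ isomorphically onto a convex polytope of $\R^n$ with rational slopes. The piecewise linear subspaces of $X$ considered in \cite{Tem16} section 7 are glued from such sets. It is therefore enough to work on one of them.

\begin{definition}\label{def PL}
A function $u:\Sigma\to\R$ is \emph{piecewise linear} if it is continuous, and there are finitely many affine functions $\ell_1,\dots,\ell_N$ on $\R^n$, with rational linear parts, such that
\[u(x)\in\{\ell_1(\log r(x)),\dots,\ell_N(\log r(x))\}\quad\text{for all }x\in\Sigma.\]
When the last condition holds, we say that $u$ is \emph{selected from} $\ell_1,\dots,\ell_N$.
\end{definition}

This is the usual notion. Indeed, cut a cell by those hyperplanes $\ell_i=\ell_j$ which do not contain it. On the relative interior of each piece of full dimension, two of the $\ell_i$ agree either everywhere or nowhere. By continuity $u$ equals a single $\ell_i$ on that piece. Note that the property can be checked on a finite covering of $\Sigma$ by closed subsets.

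\begin{lem}\label{lem algebraic}
The domain $U$ is a finite union of affinoid domains $V$ with the following properties.
\begin{enumerate}
\item $V$ is an affinoid domain in $Y^\an$, for a smooth affine $k$-variety $Y$ of dimension $n$ such that $\Omega_Y$ is free and $\cO(Y)$ is dense in $\cO(V)$.
\item There are $t_i'\in\cO(Y)$ with $|t_i'-t_i|<|t_i|$ on $V$. For any such choice, $\Sigma(V,t')=\Sigma\cap V$ and $|t'|=|t|$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is standard. A quasi-smooth affinoid space is locally an affinoid domain in a smooth space, cf. \cite{Duc18} Chapter 5. A smooth space is locally \'etale over an affine space. By Krasner's lemma and \cite{Ber93} Theorem 3.4.1, it is then locally open in the analytification of an affine scheme \'etale over $\mathbb{A}^n_k$. By the Gerritzen-Grauert theorem we may pass to rational domains. These can be defined by regular functions, and after inverting the denominator $\cO(Y)$ is dense in $\cO(V)$.

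The $t_i'$ exist by density. For each nonzero polynomial $P=\sum a_IT^I$ and each $x\in V$ we have $|P(t'(x))-P(t(x))|<\max|a_I||t(x)|^I$. So $t(x)$ is a Gauss point if and only if $t'(x)$ is one.
\end{proof}

Suppose that $\Sigma\cap V\neq\emptyset$, and replace $t$ by $t'$. Then the function field $A=k(Y)$ is a finite extension of $F=k(t_1,\dots,t_n)$, and $A\otimes_k\ov k$ is reduced. Each $x\in\Sigma\cap V$ is an absolute value $|\cdot|_x$ on $A$ which extends $|\cdot|_{r(x)}$, and $\cH(x)$ is the completion of $A$. We do not assume that $A|F$ is separable.

\section{Gauss norms and orthogonal bases}\label{sec bases}

Let $A|F$ be as above, of degree $d$. For $r\in\R_{>0}^n$, the \emph{spectral norm} on $A$ is
\begin{equation}\label{eq spectral}
\|f\|_r=\max_{x}|f|_x=\max_{1\leq i\leq d}|a_i|_r^{1/i}.
\end{equation}
Here $x$ runs over all extensions of $|\cdot|_r$ to $A$, and $T^d+a_1T^{d-1}+\dots+a_d$ is the characteristic polynomial of $f$. The same definition applies to a finite product of field extensions, and to valuations of any rank. We study how this norm varies with $r$.

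\subsection{The algebraically closed case}
Statements close to the next one can be found in \cite{Duc12, DHLY24}. We give a proof in the form we need.

\begin{prop}\label{prop closed}
Let $C=\ov k$, and let $L$ be a reduced $C(t)$-algebra of finite dimension $d$. There are finitely many bases of $L$ over $C(t)$ such that, for each $r\in\R_{>0}^n$, one of them is orthogonal for $\|\cdot\|_r$.
\end{prop}

\begin{proof}
We allow more general parameters $\rho\in G^n$, where $G$ is any divisible totally ordered abelian group containing $|C^\times|$. The Gauss valuation $|\cdot|_\rho$ and the spectral norm $\|\cdot\|_\rho$ then take values in $G\cup\{0\}$.

\emph{Step 1: each $\|\cdot\|_\rho$ has an orthogonal basis.} We may assume that $L$ is a field. Let $\nu_1,\dots,\nu_s$ be the extensions of $|\cdot|_\rho$ to $L$, written multiplicatively. The generalized stability theorem (\cite{Kuh10} Theorem 1.1) says that a valued function field without transcendence defect over a defectless field is defectless. It applies to $(C(t),|\cdot|_\rho)$. Hence $d=\sum d_i$, where $d_i$ is the product of the ramification index and the residue degree of $\nu_i$. Multiplying lifts of a residual basis by representatives of the cosets of the value group, we get $d_i$ elements of $L$ which are orthogonal for $\nu_i$.

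Let $e$ be one of these, and put $\gamma=\nu_i(e)$. We claim that there is $e'\in L$ with
\begin{equation}\label{eq separate}
\nu_i(e'-e)<\gamma,\qquad \nu_j(e')<\gamma\quad(j\neq i).
\end{equation}
Choose $N\geq2$ and $a\in C(t)$ with $|a|_\rho=\gamma^N$, and put $u=e^N/a$. The residue field of $C$ is infinite, so there is $c\in C$ with $|c|=1$ and $\nu_j(u-c)=\max(1,\nu_j(u))$ for all $j$. Then $\nu_j(e/(u-c))\leq\gamma$ for all $j$. The valuation rings of the $\nu_j$ are pairwise incomparable, so their intersection surjects onto the product of the residue fields, cf. \cite{EP05} section 3.2. Choose $h$ in this intersection with the same residue as $u-c$ at $\nu_i$, and with residue $0$ at the other $\nu_j$. Then $e'=he/(u-c)$ satisfies \eqref{eq separate}.

We obtain $d$ elements $e'$, divided into $s$ blocks. Consider a nontrivial linear combination of them. Let $\delta$ be the largest spectral norm of a term, and suppose that it is attained in block $i$. By \eqref{eq separate}, the sum of the terms in this block has $\nu_i$-value $\delta$, and every other term has $\nu_i$-value $<\delta$. So the combination has spectral norm $\delta$, and the $e'$ form an orthogonal basis.

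\emph{Step 2: orthogonality depends on finitely many inequalities.} Fix any basis $e_1,\dots,e_d$, and write $e_ie_j=\sum_ha_{ij}^he_h$. Put
\[w_j=\|e_j\|_\rho,\qquad N_\rho\Big(\sum b_je_j\Big)=\max_j|b_j|_\rho w_j.\]
Then $N_\rho\geq\|\cdot\|_\rho$, with equality if and only if the basis is orthogonal. Equality holds if and only if $N_\rho$ is submultiplicative and power multiplicative. Indeed, the spectral norm has these properties. Conversely, if $N_\rho$ has them, the characteristic equation of $f$, multiplied by $f$, gives $N_\rho(f)^{d+1}\leq\max_i|a_i|_\rho N_\rho(f)^{d+1-i}$. Thus $N_\rho(f)\leq\|f\|_\rho$ by \eqref{eq spectral}.

Submultiplicativity means that
\begin{equation}\label{eq submult}
|a_{ij}^h|_\rho w_h\leq w_iw_j\quad\text{for all }i,j,h.
\end{equation}
Assume this. Then $N_\rho$ is power multiplicative if and only if $\gr(L,N_\rho)$ has no nonzero homogeneous nilpotent. Since $G$ is totally ordered, this means that $\gr(L,N_\rho)$ is reduced.

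Now the graded ring of $C[t]$ for $|\cdot|_\rho$ is the domain $R=(\gr C)[t]$. Only its grading depends on $\rho$. The class of a polynomial $\sum c_It^I$ is the sum of the $\wt c_It^I$ over its dominant terms. The ring $\gr C(t)$ is a localization of $R$, so it lies in the fixed field $Q=\mathrm{Frac}\,R$. The ring $\gr(L,N_\rho)$ is free over $\gr C(t)$ on the $\wt e_j$. It is therefore reduced if and only if its scalar extension to $Q$ is reduced. The structure constants of this $Q$-algebra are the classes of the $a_{ij}^h$ for which \eqref{eq submult} is an equality, and $0$ for the others.

All these data are determined by the outcomes of a fixed finite list of comparisons between expressions $c\rho^I$, with $c\in|C^\times|$ and $I\in\Q^n$. Indeed, we need only know the dominant terms of the numerators and denominators of the $a^h_{ij}$ and of the coefficients of the characteristic polynomials of the $e_j$, then the monomials which give the $w_j$, and finally the relations between the two sides of \eqref{eq submult}. So these outcomes decide whether the basis is orthogonal.

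\emph{Step 3: compactness.} For a basis $b$, let $Z_b\subset\R_{>0}^n$ be the set of parameters at which it is orthogonal. Suppose that no finite family of the $Z_b$ covers $\R_{>0}^n$. Then some ultrafilter $\mathcal{U}$ on $\R_{>0}^n$ contains none of them. Let $G$ be the ultrapower of $\R_{>0}$ along $\mathcal{U}$, and let $\rho\in G^n$ be the class of the identity map. By Step 1 some basis $b$ is orthogonal at $\rho$. The set of real parameters at which the comparisons of Step 2 have the same outcomes as at $\rho$ belongs to $\mathcal{U}$, and is contained in $Z_b$. This is a contradiction.
\end{proof}

\subsection{Descent with bounded degrees}
The point of the next proposition is that $N$ and $E$ are independent of $\alpha$.

\begin{prop}\label{prop descent}
There are an integer $N$ and a finite dimensional $k$-subspace $E\subset A$ with the following property. For each $0<\alpha<1$, there are at most $N$ bases of $A$ over $F$, consisting of elements of $E$, such that for each $r\in\R_{>0}^n$ one of them is $\alpha$-orthogonal for $\|\cdot\|_r$. If $k$ is stable, this also holds for $\alpha=1$.
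\end{prop}

\begin{proof}
Apply Proposition \ref{prop closed} to $L=A\otimes_k\ov k=A\otimes_F\ov k(t)$. The inclusion $A\subset L$ preserves spectral norms, by \eqref{eq spectral}. Fix a basis $f_1,\dots,f_d$ of $A$ over $F$. For each of the finitely many bases $b=(e_j)$ given by that proposition, write
\[f_i=\sum_jc_{ij}e_j.\]
All the $c_{ij}$ lie in $l(t)=l\otimes_kF$ for one finite extension $l|k$. After multiplying the $f_i$ by a nonzero element of $k[t]$, we may assume that all $c_{ij}$ lie in $l[t]$. Let $D$ bound their degrees, and put
\[E=\bigoplus_ik[t]_{\leq(d-1)D}\,f_i,\qquad s=[l:k].\]

Now choose an $\alpha$-orthogonal basis $\lambda_1,\dots,\lambda_s$ of $l$ over $k$. If $k$ is stable, $\alpha=1$ is allowed. This is also an $\alpha$-orthogonal basis of $l(t)$ over $F$ for \emph{every} Gauss norm: for polynomials one checks this coefficient by coefficient, and in general one clears denominators. Write
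\[c_{ij}=\sum_h\lambda_hc_{i,jh},\qquad c_{i,jh}\in k[t]_{\leq D}.\]
The $d\times ds$ matrix $M=(c_{i,jh})$ defines an $F$-linear injection $\iota:A\to F^{ds}$, which sends $f_i$ to the $i$-th row. Let $r$ be a parameter at which $b$ is orthogonal. Give $F^{ds}$ the weighted maximum norm $\|\cdot\|_w$ with weights $w_{jh}=|\lambda_h|\|e_j\|_r$. Then
\begin{equation}\label{eq iota}
\alpha\|\iota f\|_w\leq\|f\|_r\leq\|\iota f\|_w\qquad(f\in A).
\end{equation}

For a set $J$ of $d$ columns, let $M_J$ be the corresponding submatrix and $\Delta_J$ its determinant. Choose $J$ so that $|\Delta_J|_r\prod_{a\in J}w_a$ is maximal. The row of $M_J^{-1}M$ indexed by $a\in J$ has entry $1$ in column $a$, and entry $0$ in the other columns of $J$. In a column $a'\notin J$ its entry is $\pm\Delta_{J'}/\Delta_J$, where $J'=(J\setminus\{a\})\cup\{a'\}$. By maximality this row has norm $w_a$. Looking at the columns in $J$, we see that the rows are orthogonal for $\|\cdot\|_w$.

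By \eqref{eq iota}, the entries of the column vector $\mathrm{adj}(M_J)\cdot(f_i)_i$ form an $\alpha$-orthogonal basis for $\|\cdot\|_r$. They lie in $E$. For the given $\alpha$, this basis depends only on $b$ and $J$, and there are $\binom{ds}{d}$ choices of $J$ for each $b$.
\end{proof}

\subsection{Functions of bounded complexity}
We say that a family of functions on $\Sigma\cap V$ has \emph{bounded complexity} if there are an integer $N$ and a finite set $\Lambda\subset\Q^n$ such that each member is selected from at most $N$ affine functions with linear parts in $\Lambda$. The constant terms are unrestricted. This property is preserved by taking sums, differences and maxima of a bounded number of members.

\begin{lem}\label{lem bounded}
Let $E\subset A$ be a finite dimensional $k$-subspace. The functions $\log|f|$, for $0\neq f\in E$, have bounded complexity.
\end{lem}

\begin{proof}
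The matrix of multiplication by $f$ in a fixed basis is $k$-linear in $f$. So the coefficients of the characteristic polynomial have the form $a_i=P_i/Q^i$, where $Q\in k[t]$ is fixed and the $P_i\in k[t]$ have bounded degree. Put $a_0=1$. In the relation $\sum a_if^{d-i}=0$, the largest absolute value at $x$ is attained at least twice. Thus
\[|f|_x=|a_j/a_i|_{r(x)}^{1/(j-i)}\]
for some $i<j$ with $a_ia_j\neq0$. Finally, the Gauss norm of a polynomial equals that of one of its monomials.
\end{proof}

\begin{lem}\label{lem limit}
A uniform limit of a sequence of continuous functions of bounded complexity is piecewise linear.
\end{lem}

\begin{proof}
Let $u_\nu\to u$. The limit is continuous. After passing to a subsequence, $u_\nu$ is selected from $\ell_1+c_{1,\nu},\dots,\ell_N+c_{N,\nu}$, where the $\ell_i$ are fixed rational linear forms and each sequence $(c_{i,\nu})_\nu$ has a limit $c_i\in[-\infty,\infty]$. Given $x$, some index $i$ satisfies $u_\nu(x)=\ell_i(\log r(x))+c_{i,\nu}$ for infinitely many $\nu$. Then $c_i$ is finite and $u(x)=\ell_i(\log r(x))+c_i$.
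\end{proof}

\section{Piecewise linearity of K\"ahler seminorms}\label{sec main}

We now compute the K\"ahler seminorm from the bases of the last section.

\subsection{Approximation by finitely many logarithmic differentials}
Let $\theta_1,\dots,\theta_M$ span a vector space $W$ of dimension $h\geq1$ over a real valued field. They define the quotient norm
\[\|\omega\|=\inf\Big\{\max|a_i|\ \Big|\ \omega=\sum a_i\theta_i\Big\}.\]

\begin{lem}\label{lem minors}
Some $h$ of the $\theta_i$ form an orthonormal basis. For any trivialization of $\det W$,
\[\|\omega\|=\frac{\max_{|I|=h-1}|\omega\wedge\theta_I|}{\max_{|J|=h}|\theta_J|},\qquad\text{where }\theta_I=\bigwedge_{i\in I}\theta_i.\]
\end{lem}

\begin{proof}
Choose $J$ with $|\theta_J|$ maximal. By Cramer's rule, every $\theta_i$ has integral coordinates in the basis $(\theta_j)_{j\in J}$. So this basis is orthonormal, and $|\omega\wedge\theta_I|\leq\|\omega\||\theta_J|$ for all $I$. The subsets $I\subset J$ give the coordinates of $\omega$, so equality is attained.
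\end{proof}

Let $\cG\subset A^\times$ be a finite set which generates $A$ as a field over $k$, and let $x$ be an extension of a Gauss norm to $A$. We denote by $\|\cdot\|_{\cG,x}$ the quotient norm on $\Omega_{A/k}$ defined by the forms $dg/g$ with $g\in\cG$.

\begin{lem}\label{lem comparison}
Let $x$ extend $|\cdot|_r$. Suppose that $\cG$ contains $t_1,\dots,t_n$ and a basis $e_1,\dots,e_d$ of $A|F$ which is $\alpha$-orthogonal for $\|\cdot\|_r$. Then
\[\alpha\|\omega\|_{\cG,x}\leq\|\omega\|_x\leq\|\omega\|_{\cG,x}\qquad(\omega\in\Omega_{A/k}).\]
\end{lem}

\begin{proof}
The second inequality holds because $\|dg/g\|_x\leq1$. For $a\in k[t]$ we have $da=\sum_i(t_i\partial_ia)\,dt_i/t_i$, so $\|da\|_{\cG,x}\leq|a|_r$. By the quotient rule the same holds for $a\in F$. For $f=\sum a_je_j$ with $a_j\in F$, the Leibniz rule then gives
\[\|df\|_{\cG,x}\leq\max_j|a_j|_r|e_j|_x\leq\alpha^{-1}\|f\|_r.\]
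It remains to replace $\|f\|_r$ by $|f|_x$. Let $f\neq0$. By weak approximation, there is $g\in A$ with $|g|_x=1$ which is so small at the other extensions of $|\cdot|_r$ that $\|g\|_r=1$ and $\|gf\|_r=|f|_x$. From $g\,df=d(gf)-f\,dg$ we get $\|df\|_{\cG,x}\leq\alpha^{-1}|f|_x$. The first inequality now follows from the maximality of the K\"ahler seminorm.
\end{proof}

In particular, the completion of $\Omega_{A/k}$ for $\|\cdot\|_x$ is $\Omega_{A/k}\otimes_A\cH(x)$, and the same inequalities hold there. On $\Sym^m(\bigwedge^q)$ of this space we get
\begin{equation}\label{eq powers}
\alpha^{mq}\|\cdot\|_{\cG,x}\leq\|\cdot\|_x\leq\|\cdot\|_{\cG,x}.
\end{equation}
Here $\|\cdot\|_{\cG,x}$ is the quotient norm defined by the products of $m$ forms of the shape $\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_q}{g_q}$, with $g_i\in\cG$.

\subsection{The main theorem}

\begin{thm}\label{thm main}
Let $X\to Z$ be a morphism of $k$-analytic spaces with $X$ quasi-smooth of pure dimension $n$, and let $\Sigma=\Sigma(U,t)$. Let $\phi$ be a section of $\Sym^m(\Omega^q_{X/Z})$ whose image in the fiber at each point of $\Sigma$ is nonzero.
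\begin{enumerate}
\item $\|\phi\|$ is positive on $\Sigma$, and $\log\|\phi\|$ is piecewise linear.
\item If $k$ is stable, then $U$ is a finite union of affinoid domains $V$ such that $\|\phi\|=\max_i|f_i|/\max_j|g_j|$ on $\Sigma\cap V$, for finitely many $f_i,g_j\in\cO(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first treat the absolute case $Z=\mathcal{M}(k)$. By Lemma \ref{lem algebraic} we may assume that $U=V\subset Y^\an$, that $t$ is algebraic, and that $\Sigma\neq\emptyset$. Fix a frame of $\Sym^m(\Omega^q_Y)$. Let $\cG_\alpha$ consist of the $t_i$ and of the elements of all the bases given by Proposition \ref{prop descent}. The sets $\cG_\alpha$ have bounded cardinality, and lie in one finite dimensional $k$-subspace of $A$. Put
\[u(x)=\log\|\phi\|_x,\qquad u_\alpha(x)=\log\|\phi\|_{\cG_\alpha,x}.\]
By Lemma \ref{lem minors},
\begin{equation}\label{eq formula}
u_\alpha=\log\max_I|\phi\wedge\theta_I|-\log\max_J|\theta_J|,
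\end{equation}
where the $\theta_i$ are the generators described after \eqref{eq powers}, and the determinants are taken in the fixed frame. Each determinant is the quotient of an element of $\cO(V)$ by a nonzero element of $\cO(Y)$, and the latter has no zero on $\Sigma$. Both maxima are positive on $\Sigma$. So $u_\alpha$ is real valued and continuous. By \eqref{eq powers},
\[|u-u_\alpha|\leq mq\,|\log\alpha|\quad\text{on all of }\Sigma.\]
If $k$ is stable, we take $\alpha=1$ and clear denominators in \eqref{eq formula}. This proves (2).

For any $k$, we conclude that $u$ is real valued and continuous. So $\|\phi\|$ is bounded below by a positive constant on the compact set $\Sigma$. For the same reason, the seminorms of the elements of the frame are bounded on $\Sigma$. Approximating the coefficients of $\phi$ by elements of $\cO(Y)$, we find an algebraic pluriform $\phi'$ with $\|\phi-\phi'\|<\|\phi\|$ on $\Sigma$. Then $\|\phi'\|=\|\phi\|$ there, so we may assume that $\phi$ is algebraic.

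Each determinant in \eqref{eq formula} is now a quotient of two elements of $A$. The denominator is a product of a bounded number of elements of $\cG_\alpha$, and the numerator is a fixed $k$-multilinear expression in these elements. So all numerators and denominators lie in a finite dimensional $k$-subspace of $A$ which is independent of $\alpha$. The number of determinants is also bounded. By Lemma \ref{lem bounded}, the $u_\alpha$ have bounded complexity. Letting $\alpha$ tend to $1$ and applying Lemma \ref{lem limit}, we get (1).

We turn to the relative case. We may assume that $U$ is a connected affinoid domain, and that $Z$ is affinoid. Let $c\geq 0$ be maximal such that
\[\eta=ds_1\wedge\dots\wedge ds_c\neq0\quad\text{on }U\]
for some $s_i\in\cO(Z)$. Then $\eta$ has no zero on $\Sigma$, and $\eta\wedge ds=0$ for all $s\in\cO(Z)$. So the wedge product with $\eta$ defines a map $\Omega^q_{U/Z}\to\Omega_U^{q+c}$. Let $\psi\in\Sym^m(\Omega_U^{q+c})$ be the image of $\phi$.

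Let $x\in\Sigma$ have image $z$. By the defining formula, the K\"ahler seminorm on $\Omega_{\cH(x)/\cH(z)}$ is the quotient of that on $\Omega_{\cH(x)/k}$. The fractions of elements of $\cO(Z)$ are dense in $\cH(z)$. Hence $\wh\Omega_{\cH(x)/\cH(z)}$ is the quotient of the $n$-dimensional normed space $\wh\Omega_{\cH(x)/k}$ by the span $W$ of $ds_1,\dots,ds_c$. It follows that
\[\|\phi\|_x=\|\psi\|_x/\|\eta\|_x^m.\]
Indeed, this is clear for a norm with an orthogonal basis whose first $c$ vectors span $W$. The general case follows by taking such a basis $\alpha$-orthogonal and letting $\alpha$ tend to $1$. Both assertions now follow from the absolute case, applied to $\psi$ and $\eta$.
\end{proof}

For stable fields, Lemmas \ref{lem minors} and \ref{lem comparison} with $\alpha=1$ give a substitute for Temkin's residually unramified charts.

\begin{cor}
Let $k$ be stable, and let $V\subset Y^\an$ be as in Lemma \ref{lem algebraic}. There is a finite set $\cG\subset k(Y)^\times$ such that, at each $x\in\Sigma\cap V$, the forms $dg_1/g_1,\dots,dg_n/g_n$ are an orthonormal basis for $\|\cdot\|_x$ for some $g_1,\dots,g_n\in\cG$. \qed
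\end{cor}

\subsection{An example with an irrational break}
Let $C$ be the completed algebraic closure of $\F_p(\!(\pi)\!)$, with $|C^\times|=p^\Q$. Fix a real number $\rho>0$. There is a nested sequence of closed discs in $C$, with radii strictly decreasing to $\rho$, whose intersection is empty. To construct it, enumerate a countable dense subset of $C$ and choose the $i$-th disc to avoid the $i$-th element. A nonempty intersection would be open, so it would contain one of these elements.

This sequence defines a point of type 4 on the affine line over $C$, cf. \cite{Ber90} 1.4.4. Let $k$ be its completed residue field, and let $s\in k$ be the coordinate. Then
\[|k^\times|=p^\Q,\qquad \inf_{c\in C}|s-c|=\rho.\]
On the affine line over $k$ with coordinate $z$, put $t=z^p-s$. The Gauss norm $|\cdot|_r$ of $k(t)$ has a unique extension $x_r$ to $k(z)$. For $a<b$ in $p^\Q$, the points $x_r$ with $a\leq r\leq b$ form the skeleton of the strictly affinoid domain $\{a\leq|t|\leq b\}$ for the chart $t$.

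\begin{thm}\label{thm example}
We have $\|dz\|_{x_r}=\max(r,\rho)^{1/p}$ for all $r>0$. In particular, if $\rho\notin p^\Q$, then neither the break point nor the constant value of this function lies in the divisible group $|k^\times|$, and Theorem \ref{thm main} (2) fails for $k$.
\end{thm}

\begin{proof}
For $c\in C$ we have $dz=d(z-c^{1/p})$ and
\[|z-c^{1/p}|_{x_r}^p=|t+s-c|_r=\max(r,|s-c|).\]
Taking the infimum over $c$ gives the upper bound.

The derivation $\partial_s$ of $C(s)$ has operator norm at most $1/\rho$. This is because the logarithmic derivative of a rational function is an integral combination of terms $1/(s-c)$. So $\partial_s$ extends to $k$, and then coefficientwise to $k[t]$, with the same bound. The derivation $\partial_t$ of $k[t]$ has operator norm at most $1/r$.

Let $f\in k[z]$. Then $f^p=g(s+t)$ and $(f')^p=g'(s+t)$, where $g$ is obtained from $f$ by raising the coefficients to the $p$-th power. Both $\partial_s$ and $\partial_t$ kill these coefficients, so both send $g(s+t)$ to $g'(s+t)$. Therefore
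\[|f'|_{x_r}^p\leq|f|_{x_r}^p/\max(r,\rho).\]
This extends to $f\in k(z)$ by the quotient rule, and \eqref{eq derivation} gives the lower bound. For the last assertion, note that the absolute value of a nonzero analytic function along the segment is piecewise of the form $cr^j$, with $c\in p^\Q$ and $j\in\Q$.
\end{proof}

\section{Comparison of maximality loci}\label{sec max}

In this section $k$ is non trivially valued, of residue characteristic $p>0$. Its residue field is perfect and $|k^\times|$ is $p$-divisible if and only if every homogeneous element of $\gr k$ is a $p$-th power. In this case we say that $\gr k$ is \emph{perfect}.

\begin{lem}\label{lem off skeleton}
Suppose that $\gr k$ is perfect. If $x\in U$ does not lie in $\Sigma(U,t)$, then $\|\dlog t\|_x<1$.
\end{lem}

\begin{proof}
Let $r=|t(x)|$, and grade $(\gr k)[T_1,\dots,T_n]$ by giving $T_i$ the degree $r_i$. Since $t(x)\neq\eta_r$, the kernel $\mathfrak p$ of the map to $\gr\cH(x)$ which sends $T_i$ to the class of $t_i(x)$ is a nonzero homogeneous prime ideal. Choose a nonzero homogeneous element $\wt P\in\mathfrak p$ of minimal total degree in $T$. It is not constant.

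If all its partial derivatives were zero, then $\wt P$ would be the $p$-th power of a homogeneous element of $\mathfrak p$ of smaller degree. So some $\partial_i\wt P$ is nonzero, and by minimality it does not lie in $\mathfrak p$. A lift $P\in k[T]$ then satisfies
\[|P(t(x))|<|P|_r=|(T_i\partial_iP)(t(x))|.\]
Up to sign, $(T_i\partial_iP)(t)\dlog t$ is the wedge product of $dP(t)$ with the forms $dt_j/t_j$ for $j\neq i$. Its seminorm is thus at most $|P(t(x))|$, which proves the lemma.
\end{proof}

\begin{thm}\label{thm maximality}
The following are equivalent.
\begin{enumerate}
\item $\gr k$ is perfect.
\item $M_\phi=M_\phi^\geo$ for every compact $X$ with a strictly semistable formal model and every nonzero pluricanonical form $\phi$ on $X$.
\item On every annulus $\{a\leq|t|\leq b\}$ with $a<b$ in $|k^\times|$, the set $M_{dt/t}$ lies in a finite union of skeleta.
\end{enumerate}
\end{thm}

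\begin{proof}
Assume (1). Cover the model by finitely many affine open subsets, each \'etale over a standard model with equation $t_0\cdots t_j=\pi$ and invertible coordinates $t_{j+1},\dots,t_n$. Let $U$ be the generic fiber of one of them, and put $t=(t_1,\dots,t_n)$. The skeleton of the model meets $U$ in $\Sigma(U,t)$, and this set contains the Shilov boundary of $U$, cf. \cite{Ber99}. Write $\phi=h\,(\dlog t)^{\otimes m}$ on $U$. Then
\[\|\phi\|^\geo\leq\|\phi\|\leq|h|.\]
On $\Sigma(U,t)$ the chart is residually unramified, and $\|\phi\|^\geo=|h|$ there, cf. \cite{Tem16} subsections 8.1 and 8.2. So the two seminorms agree on the skeleton. They have the same maximum $\mu>0$, namely the largest of the supremum norms of the functions $h$. Off the skeleton both are $<\mu$, by Lemma \ref{lem off skeleton}. This proves (2).

By \cite{Tem16} Theorem 8.2.4, $M_\phi^\geo$ lies in the skeleton of any strictly semistable model. So (2) implies (3).

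Finally, suppose that (1) fails. Choose $c\in k^\times$ such that $\wt c$ is not a $p$-th power in $\gr k$. Take an annulus which contains the circle $|t|=|c|^{1/p}$, and let $x_0$ be the Gauss point of this circle. Put $u=t^p/c$, and fix $\epsilon$ with $|p|<\epsilon<1$. For a root of unity $\zeta$ of order prime to $p$, give $k(\zeta)(u)$ the Gauss norm of radius $\epsilon$ in the variable $u-\zeta$. Restrict it to $k(u)$, and let $x_\zeta$ be an extension to $k(t)$. We claim that $\|dt/t\|_{x_\zeta}=1$.

Since $k(\zeta)|k$ is unramified, $\wt c$ is not a $p$-th power in $\gr k(\zeta)$. By comparing leading terms, it is not a $p$-th power in the fraction field of $(\gr k(\zeta))[T]$ either, where $T$ is the class of $u-\zeta$. As $\wt u=\wt\zeta$ is a $p$-th power there, $\wt t^{\,p}=\wt c\,\wt u$ is not one. So $\wt t$ has degree $p$ over the fraction field of $\gr k(u)$. Hence $1,t,\dots,t^{p-1}$ is an orthogonal basis of $k(t)$ over $k(u)$.

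The derivation $D=t\partial_t$ multiplies $t^j$ by $j$. It acts on $k(u)$ as $pu\partial_u$, which has operator norm at most $|p|/\epsilon<1$. So $D$ has operator norm at most $1$, and the claim follows from \eqref{eq derivation}.

Since $\|dt/t\|\leq1$ everywhere, all the $x_\zeta$ lie in $M_{dt/t}$. The point $x_0$ is the only one above the Gauss point $|u|=1$, and non conjugate roots $\zeta$ lie in different residue classes of the $u$-line. So $M_{dt/t}$ meets infinitely many connected components of the complement of $x_0$. A finite union of skeleta in a curve is a finite union of segments and points, and meets only finitely many of these components. Thus (3) fails.
\end{proof}

In particular, the conditions fail for every discretely valued field of residue characteristic $p$, even when the residue field is perfect.

\section{Applications to differents and weight functions}\label{sec different}

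Here $k$ is non trivially valued. For a finite separable extension $K'|K$ of complete real valued fields, we measure the logarithmic different by
\[\tau(K'|K)=\sup_{f\in K'^\times}\frac{|\Tr_{K'|K}f|}{|f|}\in(0,1].\]
This is multiplicative in towers $K''|K'|K$. One inequality is clear. For the other, take $f\in K''$ with $g=\Tr_{K''|K'}f\neq0$, take $h\in K'^\times$, and test the supremum on $fh/g$.

Suppose that $A|F$ is separable. For an extension $x$ of $|\cdot|_r$ to $A$, put $\tau_x=\tau(\cH(x)|\cH(\eta_r))$.

\begin{lem}\label{lem trace}
Let $(e_j)$ be a basis of $A|F$ which is $\alpha$-orthogonal for $\|\cdot\|_r$, and let $(e_j^*)$ be the dual basis for the trace form. Then
\[\alpha\max_j|e_je_j^*|_x\leq\tau_x^{-1}\leq\max_j|e_je_j^*|_x.\]
\end{lem}

\begin{proof}
We work in $A\otimes_F\cH(\eta_r)=\prod_{x'}\cH(x')$, where the basis remains $\alpha$-orthogonal. For $g$ in the factor $\cH(x)$, the expansion $g=\sum\Tr(ge_j^*)e_j$ gives $\alpha|\Tr(ge_j^*)|\|e_j\|_r\leq|g|$. Varying $g$, we get $\alpha\tau_x|e_j^*|_x|e_j|_x\leq1$. On the other hand, the idempotent of this factor is $1_x=\sum\Tr(1_xe_j)e_j^*$. Taking absolute values at $x$ gives $1\leq\tau_x\max_j|e_j|_x|e_j^*|_x$.
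\end{proof}

\begin{thm}\label{thm different}
Let $f:Y'\to Y$ be a finite generically \'etale morphism of smooth $k$-varieties, and let $\Sigma=\Sigma(U,t)\subset Y^\an$. Then
\[y\longmapsto\log\tau\big(\cH(y)|\cH(f(y))\big)\]
is piecewise linear on the skeleton $f^{-1}(\Sigma)$.
\end{thm}

\begin{proof}
As in Lemma \ref{lem algebraic}, we may assume that $Y$ is affine with \'etale coordinates $z_1,\dots,z_n$, and that $t$ is algebraic. Replacing $t_i$ by $t_i+\epsilon z_i$, for a small $\epsilon\in k$, does not change $\Sigma$. The Jacobian determinant of the new chart is a monic polynomial in $\epsilon$, so we can arrange that it is nonzero. Then $k(Y)$ and $k(Y')$ are separable over $F$, and the function in question is $\log\tau_y-\log\tau_{f(y)}$. It suffices to show that $\log\tau_x$ is piecewise linear, for $A=k(Y)$ and for $A=k(Y')$.

The second inequality in Lemma \ref{lem trace} holds for every basis, since its proof does not use orthogonality. Let $b=(e_j)$ run over the bases of Proposition \ref{prop descent}, and put
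\[u_\alpha(x)=\min_b\max_j\log|e_je_j^*|_x.\]
Then $u_\alpha$ is continuous, and $|u_\alpha(x)+\log\tau_x|\leq|\log\alpha|$. By Cramer's rule for the matrix $(\Tr(e_ie_j))$, each $e_je_j^*$ is a quotient of two elements of a finite dimensional $k$-space which is independent of $\alpha$. We conclude by Lemmas \ref{lem bounded} and \ref{lem limit}.
\end{proof}

Now let $k$ be discretely valued, with valuation ring $k^\circ$ and uniformizer $\pi$. Let $\phi$ be a nonzero $m$-canonical form on $Y$. A divisorial point $x\in Y^\an$ corresponds to a component $E$, of some multiplicity $N$, in the special fiber of a regular model $\mathcal{Y}$. The weight function of \cite{MN15} is given there by
\[\weight_\phi(x)=\frac{\ord_E\phi+m}{N},\]
where $\phi$ is viewed as a rational section of $\omega_{\mathcal{Y}/k^\circ}^{\otimes m}$.

\begin{cor}\label{cor weight}
On the divisorial points of any skeleton $\Sigma\subset Y^\an$, the function $\weight_\phi$ agrees with a piecewise linear function on $\Sigma$. More precisely, if $t$ is an algebraic chart with $k(Y)|k(t)$ separable and $\phi=h\,(\dlog t)^{\otimes m}$, then at these points
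\begin{equation}\label{eq weight}
|\pi|^{\weight_\phi(x)}=|\pi|^m\,\tau_x^m\,|h|_x.
\end{equation}
\end{cor}

\begin{proof}
Let $x$ be divisorial, above $\eta_r$. Then each $r_i$ is a rational power of $|\pi|$. Choose a basis $y_0,\dots,y_n$ of the free abelian group generated by $\pi,t_1,\dots,t_n$, such that $y_0$ is a uniformizer for $|\cdot|_r$ and the other $y_i$ are units. Write $\pi=y_0^{N_0}y_1^{a_1}\cdots y_n^{a_n}$. Then
\[\Spec k^\circ[y_0,y_1^{\pm1},\dots,y_n^{\pm1}]/(y_0^{N_0}y_1^{a_1}\cdots y_n^{a_n}-\pi)\]
is a regular model of the torus. The divisor $y_0=0$ has multiplicity $N_0$ and corresponds to $\eta_r$. By adjunction, the relative canonical sheaf is generated by $\pi^{-1}y_0\cdots y_n\dlog t$. So $\dlog t$ has order $N_0-1$ along this divisor.

Let $e$ be the ramification index of $\cH(x)|\cH(\eta_r)$, and $\delta$ the exponent of its different. Then $N=eN_0$, and the Hurwitz formula gives $\ord_E(\dlog t)=e(N_0-1)+\delta$. Hence
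\[\weight_{\dlog t}(x)=1+\frac{\delta-e+1}{N}.\]
The trace maps the $j$-th power of the maximal ideal onto the $\lfloor(j+\delta)/e\rfloor$-th power of the maximal ideal below, cf. \cite{Ser79} III, Proposition 7. The minimum of $e\lfloor(j+\delta)/e\rfloor-j$ over $j\in\mathbb{Z}$ is $\delta-e+1$. So $\tau_x=|\pi|^{(\delta-e+1)/N}$, which proves \eqref{eq weight}.

By the proof of Theorem \ref{thm different}, $\Sigma$ is covered by finitely many skeleta with such charts, and on each of them the logarithm of the right hand side of \eqref{eq weight} is piecewise linear. It remains to see that these functions agree on overlaps. For two algebraic charts, the set of points lying above Gauss points for both is a piecewise linear space defined over $|\pi|^\Q$, by \cite{Duc12}. Its rational points are dense and divisorial. The two functions are continuous on it and agree at these points by \eqref{eq weight}, so they agree everywhere on it.
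\end{proof}

We end with a question that our method leaves open. For a field $k$ which is not stable, the constants in Theorem \ref{thm main} arise as limits, and Theorem \ref{thm example} shows that they can leave the divisible hull of $|k^\times|$. In that example the new constant $\rho^{1/p}$ is the distance from $s^{1/p}$ to $k$. Do the constants always lie in the divisible group generated by the nonzero distances from elements of $\ov k$ to finite dimensional $k$-subspaces of $\ov k$?

\begin{thebibliography}{99}

\bibitem{BN16} M. Baker, J. Nicaise, \emph{Weight functions on Berkovich curves}, Algebra Number Theory 10 (2016), 2053-2079.

\bibitem{Ber90} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{Ber93} V. G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5-161.

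\bibitem{Ber99} V. G. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999), 1-84.

\bibitem{BGR84} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{CTT16} A. Cohen, M. Temkin, D. Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016), 800-858.

\bibitem{Duc12} A. Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et th\'eorie des mod\`eles}, Confluentes Math. 4 (2012), no. 4; erratum, 5 (2013), no. 2.

\bibitem{Duc18} A. Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque 400, 2018.

\bibitem{DHLY24} A. Ducros, E. Hrushovski, F. Loeser, J. Ye, \emph{Tropical functions on a skeleton}, J. \'Ec. polytech. Math. 11 (2024).

\bibitem{EP05} A. J. Engler, A. Prestel, \emph{Valued fields}, Springer Monogr. Math., Springer, 2005.

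\bibitem{HL16} E. Hrushovski, F. Loeser, \emph{Non-Archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem{KS06} M. Kontsevich, Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in ``The unity of mathematics'', Progr. Math. 244, Birkh\"auser, 2006, 321-385.

\bibitem{Kuh10} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010), 5697-5727.

\bibitem{MN15} M. Musta\c{t}\u{a}, J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich-Soibelman skeleton}, Algebr. Geom. 2 (2015), 365-404.

\bibitem{Ser79} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{Tem16} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in ``Nonarchimedean and tropical geometry'', Simons Symposia, Springer, 2016, 195-285; arXiv:1410.3079.

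\end{thebibliography}

\end{document}
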